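\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\qp}{\mathbb Q_p}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathscr O}
\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Syntomic cohomology of regular arithmetic schemes\\ and Selmer groups in all Tate twists}
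\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the cohomology of a proper regular arithmetic scheme $X$ with $\qp(r)$-coefficients with the Selmer groups of Bloch and Kato, for every prime $p$ and every integer $r$, and with no condition on the reduction of $X$. Sato considered the case where $X$ is log smooth at $p$ and $r\geqq\dim X$. Outside degrees $2r$ and $2r+1$, the cohomology is an extension of one Selmer group by the dual of another, up to an explicit local defect. The defect is zero if $r\leqq 1$ or $r\geqq\dim X-1$, and for these twists we treat the two remaining degrees as well. Its vanishing for all $X$ is equivalent to the monodromy-weight conjecture for varieties over number fields. We also explain why Sato's isomorphism needs one more input, a case of the Bloch--Kato conjecture which we do not prove.
\end{abstract}

\section{Introduction}
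Fix a number field $K$ and a prime $p$. Let $X$ be a connected regular scheme of dimension $d$, proper and flat over $B=\Spec O_K$. Its closed fibres are arbitrary. Put $V^j:=H^j(X_{\ol K},\qp)$. The purpose of this paper is to express the groups
\[ H^m(X,\qp(r)):=\Q\otimes H^m\big(R\varprojlim{}_t\, R\Gamma(X,\Z/p^t(r))\big)\qquad(m,r\in\Z) \]
in terms of the Galois representations $V^j$. Here $\Z/p^t(r)$ is the syntomic complex of Bhatt and Lurie \cite{BL}. When $X$ is log smooth at $p$, these are the groups studied by Sato in \cite{Sa4}; see \S\ref{s21}.

\subsection{Selmer groups}
Let $W$ be one of the representations $V^j(r)$. It is pure of weight $j-2r$. We write $H^1_e(K,W)\subset H^1_f(K,W)\subset H^1_g(K,W)$ for the Selmer groups of \cite{BK}, and put
\[ \Sel(W):=\begin{cases}H^1_e(K,W)&(j<2r),\\ H^1_g(K,W)&(j\geqq 2r).\end{cases} \]
For a finite place $v$, put $P_v(W):=H^0(K_v,W)$ if $v\nmid p$, and $P_v(W):=D_{\rm crys}(K_v,W)^{\varphi=1}$ if $v\mid p$. For $j<2r$ we define the \emph{defect}
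\[ \ve(j,r):=\sum_v\dim_{\qp}P_v(V^j(r)). \]
Only places of bad reduction contribute to this sum.

Let $H^m(X,\qp(r))_0$ be the kernel of $H^m(X,\qp(r))\to V^m(r)$. For reasons of weight it is the whole group unless $m=2r$. The Hochschild--Serre spectral sequence gives a map
\[ a:H^m(X,\qp(r))_0\lra H^1(K,V^{m-1}(r)). \]
Our first result needs no further hypothesis.

\begin{thm}\label{A}
Let $m$ and $r$ be arbitrary integers.
\begin{enumerate}
\item[\rm(1)] If $m\ne 2r$, the image of $a$ is $\Sel(V^{m-1}(r))$. If $m=2r$, it lies between $H^1_e(K,V^{m-1}(r))$ and $H^1_g(K,V^{m-1}(r))$.
\item[\rm(2)] If $m\ne 2r,2r+1$, there is a canonical complex
\begin{equation}\label{cx}
0\to\Sel(V^{2d-m}(d-r))^*\overset b\lra H^m(X,\qp(r))\overset a\lra\Sel(V^{m-1}(r))\to0
\end{equation}
with $b$ injective and $a$ surjective, and
\[ \dim\Ker(a)/\Img(b)=\begin{cases}\ve(m-1,r)&(m<2r),\\ \ve(2d-m,d-r)&(m>2r+1).\end{cases} \]
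\end{enumerate}
\end{thm}

In particular the dimension of $H^m(X,\qp(r))$ depends only on $X_K$ if $m\neq 2r,2r+1$. For $0<r<d$ this fails in the two excluded degrees, because blowing up a closed point raises both dimensions by one.

\subsection{The finite part}
When the defects vanish, only the groups $H^1_f$ appear.

\begin{thm}\label{B}
Assume one of the following conditions:
\begin{enumerate}
\item[\rm(i)] $r\leqq1$ or $r\geqq d-1$;
\item[\rm(ii)] the $V^j$ satisfy the monodromy-weight conjecture at all finite places.
\end{enumerate}
Then the image of $a$ is $H^1_f(K,V^{m-1}(r))$ for every $m$. For $m\ne2r,2r+1$ there is an exact sequence
\begin{equation}\label{ex}
0\to H^1_f(K,V^{2d-m}(d-r))^*\to H^m(X,\qp(r))\to H^1_f(K,V^{m-1}(r))\to0.
\end{equation}
\end{thm}

Condition (i) covers every $r$ if $d\leqq3$. Condition (ii) holds, for example, if $X_K$ is an abelian variety or a smooth complete intersection in a projective space (\cite{Sc}, \cite{BKV}). Conversely, the exactness of \eqref{cx} for all $X$ and $r$ implies the monodromy-weight conjecture for all smooth projective varieties over number fields (Proposition \ref{conv}).

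Under (i) we can include the two central degrees. Put $h^0_f(W):=\dim H^0(K,W)$, $h^1_f(W):=\dim H^1_f(K,W)$, and $h^i_f(W):=h_f^{3-i}(W^*(1))$ for $i=2,3$. Let $c_v$ be the number of irreducible components of the fibre of $X$ at $v$ minus the number of its connected components.

\begin{thm}\label{C}
Assume $r\leqq1$ or $r\geqq d-1$. Then for every $m$,
\[ \dim H^m(X,\qp(r))=\sum_{i=0}^3h^i_f(V^{m-i}(r))+
\begin{cases}\sum_vc_v&(0<r<d,\ m\in\{2r,2r+1\}),\\0&\text{\rm(otherwise)}.\end{cases} \]
\end{thm}

For $2\leqq r\leqq d-2$ we do not determine the kernel of $a$ in the central degrees.

\subsection{Relation with earlier work}
The closest earlier statement is Theorem 1.1 of \cite{Sa4}. It says that $H^m(X,\qp(r))\cong H^1_f(K,V^{m-1}(r))$ for $(m,r)\neq(2d+1,d)$, provided that $X$ is log smooth at $p$ and $r\geqq d$. This combines two assertions: the exactness of \eqref{ex}, and the vanishing of its left-hand term. The theorems above remove the log smoothness from the first assertion and extend it to all twists. For general $r$ the left-hand term is really present. For $(m,r)=(2,0)$ it is dual to a group of global units.

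The second assertion calls for a caution. Its proof in \cite[\S6.2]{Sa4} quotes \cite[Proposition 5.14\,(ii)]{BK} for the finiteness of the cokernel of a global-to-local map. By Poitou--Tate duality and the Hasse principle of \cite[Theorem 3]{J}, the corank of this cokernel is the dimension of the very Selmer group whose vanishing is at stake. As far as we can see, \cite[\S5]{BK} obtains the finiteness only under its standing hypothesis that the real and $p$-adic regulators are isomorphisms on a common $\Q$-structure. We therefore treat the vanishing as a conjecture, and we neither use it nor prove it. What we do prove is that a special case of Sato's statement implies it for all regular schemes and in a larger range of twists.

\begin{cor}\label{D}
For a fixed $p$ the following are equivalent, where $K$ runs over all number fields.
\begin{enumerate}
\item[\rm(a)] $H^{i+1}(X,\qp(d))\cong H^1_f(K,V^i(d))$ for all $i\leqq2d-2$ and all projective $X$ with geometrically connected generic fibre and semistable reduction everywhere.
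\item[\rm(b)] $H^1_f(K,H^j(Z_{\ol K},\qp(s)))=0$ for all smooth proper $Z/K$, all $j$ and all $s\leqq0$.
\item[\rm(c)] The map $a:H^{i+1}(X,\qp(r))\to H^1_f(K,V^i(r))$ is bijective for all regular proper flat $X$ and all $(i,r)$ with $r\geqq\min(i,d)$ and $i\leqq2r-2$.
\end{enumerate}
\end{cor}

The good reduction case of the comparison is discussed by Flach and Morin \cite[Proposition 5.18]{FM}, whose Appendix B formulates conjectures for regular schemes. A local comparison for semistable schemes is in \cite[Theorem 9.1]{Sa3}, under restrictions on $p$ and $r$ and assuming the monodromy-weight conjecture.

Our proof determines, at each finite place, the image and the kernel of the restriction map to the generic fibre. Above degree $2r$ the image is that of the syntomic cohomology of Nekov\'a\v r and Nizio\l{} \cite{NN}. Below degree $2r$ the dimension of the source is given by the Beilinson fibre square \cite{AMMN}. Sato's duality \cite{Sa2} exchanges the two ranges. A trace map for alterations carries all this from semistable to regular schemes.

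\subsection*{Organization of this paper}
Trace maps are constructed in \S\ref{s2}. The local comparison is the subject of \S\ref{s3}. Theorems \ref{A}--\ref{C} are proved in \S\ref{s4}, and the two equivalences with conjectures in \S\ref{s5}.

\subsection{Notation}
We put $n:=d-1$, so that $V^j(r)^*(1)\cong V^{2n-j}(d-r)$. Dimensions are taken over $\qp$. Let $F$ be a finite extension of $\Q_\ell$, and let $W$ be a $p$-adic representation of its Galois group, de Rham if $\ell=p$. For $\ell\ne p$ one has by definition $H^1_e(F,W)=0$ and $H^1_g(F,W)=H^1(F,W)$. We write $P(W)$ for the space called $P_v(W)$ above. By \cite[3.8, 3.8.4]{BK}, local duality exchanges $H^1_e$ with $H^1_g$ and preserves $H^1_f$, and
\begin{equation}\label{efg}
\dim H^1_f/H^1_e=\dim P(W),\qquad \dim H^1_g/H^1_f=\dim P(W^*(1)).
\end{equation}
For $\ell=p$ there is moreover an exact sequence
\begin{equation}\label{exp}
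0\to H^0(F,W)\to P(W)\to D_{\rm dR}(W)/D^0_{\rm dR}(W)\to H^1_e(F,W)\to0.
\end{equation}
The symbols $\Fil$ and $\gr$ always refer to Leray filtrations. The Leray spectral sequences of smooth projective morphisms degenerate \cite{De1}. The same then holds for a smooth proper variety, since its cohomology is a direct summand of that of a smooth projective alteration.

\section{Syntomic coefficients}\label{s2}
In this section $\cO$ is the integer ring of a number field or of a finite extension of $\Q_\ell$, and $X$ is connected, regular, proper and flat over $\cO$.

\subsection{The complexes $\Z/p^t(r)$}\label{s21}
The complexes $\Z/p^t(r)$ of \cite[\S8.4]{BL} are defined on all schemes. They have pull-backs, products and Chern classes. Let $j:X[p^{-1}]\to X$ be the inclusion. We use the following facts.

\begin{enumerate}
\item[(S1)] We have $\Z/p^t(r)=j_!\mu_{p^t}^{\otimes r}$ for $r<0$, $\Z/p^t(0)=\Z/p^t$, and $\Z/p^t(1)=\mathbb G_m\otimes^L\Z/p^t[-1]$. The restriction of $\Z/p^t(r)$ to the \'etale site of $X\otimes\mathbb F_p$ is the syntomic complex of the $p$-adic completion of $X$ \cite[\S8.4]{BL}.
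\item[(S2)] For $r\geqq0$, the map $\Z/p^t(r)\to\tau_{\leqq r}Rj_*\mu_{p^t}^{\otimes r}$ is an isomorphism on cohomology sheaves of degree $\neq r$. In degree $r$ it is injective, and its image is generated by symbols of units. For semistable $X$ this identifies $\Z/p^t(r)$ with Sato's $\mathfrak T_t(r)$ \cite[Theorem 1.8]{BM}.
\item[(S3)] The projective bundle formula holds. The blow-up square of a regular closed immersion induces a homotopy cartesian square on cohomology \cite[Theorems 9.1.1, 9.4.1]{BL}.
\item[(S4)] If $T$ is smooth and projective over a finite field, then $H^m(T,\qp(r))=0$ for $m\ne2r,2r+1$. In characteristic $p$ the coefficients are $W_t\Omega^r_{T,\log}[-r]$, and this is in \cite{Mi1}.
\end{enumerate}

\begin{rem}
The identification with $\mathfrak T_t(r)$ also holds in the log smooth case. By \cite[\S2.1]{Sa4}, one has to check that a symbol $\{1-xt_1\cdots t_k,b_2,\dots,b_r\}$ is a sum of symbols of units. Here the $t_i$ are local equations of the components of the fibre, and the $b_i$ are invertible outside the fibre. One removes the $t_i$ one at a time, using
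$\{1-sy,s\}=\{\frac{1-s}{1-sy},\frac{1-y}{1-sy}\}$ if $y$ is not a unit, and $\{1-sy,s\}=-\{1-sy,y\}$ if it is.
\end{rem}

\subsection{Trace maps}
Consider the regular $\cO$-flat schemes $T$ which are projective over $X$. By a \emph{theory} we mean one of the functors
\[ T\longmapsto R\Gamma(T\otimes_\cO\cO',\qp(*)),\qquad\text{$\cO'$ flat over $\cO$, or $\cO'=\cO/p$,} \]
or the fibre of a base change map between two of them. We write $M(T)$ for its bigraded cohomology, and $H(T)$ for $M(T)$ in the case $\cO'=\cO$. Then $M(T)$ is an $H(T)$-module. Every theory satisfies (S3) for regular $\cO$-flat centres, because flatness ensures that regular immersions and their blow-ups are preserved by these base changes.

\begin{prop}\label{trace}
Let $f:X'\to X$ be an alteration with $X'$ regular and projective over $\cO$. For each theory there is a bidegree-preserving map $f_*:M(X')\to M(X)$ with the following properties.
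\begin{enumerate}
\item[\rm(1)] It commutes with base change maps and connecting maps between theories.
\item[\rm(2)] We have $f_*(f^*x\cdot y')=x\cdot f_*y'$ and $f_*(x'\cdot f^*y)=f_*x'\cdot y$, for $x,x'$ in $H$ and $y,y'$ in $M$.
\item[\rm(3)] On the generic fibre it is the usual push-forward in \'etale cohomology.
\item[\rm(4)] We have $f_*f^*=\deg f$.
\end{enumerate}
\end{prop}

The idea of constructing Gysin maps from (S3) alone is due to Tang \cite{Ta}; see also \cite{AHI}. We need them only on cohomology groups, where the argument is short.

\begin{proof}
Let $Z\subset P$ be a closed immersion of codimension $c\geqq1$ between schemes as above, with normal bundle $\mathscr N$. Let $Q$ be the blow-up of $P\times\bP^1$ along $Z\times0$, with exceptional divisor $D=\bP(\mathscr N\oplus1)$. The strict transform $\tilde P$ of $P\times0$ is the blow-up of $P$ along $Z$. Its exceptional divisor is $D_\infty=D\cap\tilde P=\bP(\mathscr N)$. By the projective bundle formula, the restriction maps from $P\times\bP^1$ to $P\times0$ and to $P\times1$ agree.

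We first claim that the sequence
\begin{equation}\label{bu}
0\to M(P)\to M(\tilde P)\oplus M(Z)\to M(D_\infty)\to0
\end{equation}
is exact. Any element of $M(D_\infty)$ lifts to $M(D)$. The boundary of the lift, which lies in $M(P\times\bP^1)$, dies on $Q$. It therefore dies on $P\times1$, and so on $P\times0$. Thus the boundary map for $\tilde P$ is zero, as claimed. The claim applies equally to the immersion $Z\times0\subset P\times\bP^1$.

Let $\theta\in H^{2c}(D,\qp(c))$ be the top Chern class of the universal quotient bundle. It vanishes on $D_\infty$. Given $z\in M(Z)$, we show that there is $w\in M(Q)$ with
\begin{equation}\label{w}
w|_D=\theta z,\qquad w|_{\tilde P}=0.
\end{equation}
By \eqref{bu} for $Q$ we can write $\theta z=w_0|_D-z'|_D$ with $w_0\in M(Q)$ and $z'\in M(Z)$. Then $w_0|_{\tilde P}$ and $z'$ agree on $D_\infty$, so both come from some $y\in M(P)$. The element $w=w_0-y|_Q$ satisfies \eqref{w}.

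The difference of two solutions of \eqref{w} comes from a class in $M(P\times\bP^1)$ which vanishes on $Z\times0$ and on $\tilde P$. By \eqref{bu} this class vanishes on $P\times0$, hence on $P\times1$. So $i_*z:=w|_{P\times1}$ is well defined.

Now take for $Z\subset P$ an embedding $X'\subset\bP^c_X$. Define $f_*z$ as the coefficient of $c_1(\cO(1))^c$ in $i_*z$. Properties (1) and (2) follow from the characterization \eqref{w}. On the generic fibre, the usual Gysin image of $z$ along the strict transform $Z\times\bP^1\subset Q$ satisfies \eqref{w}, which gives (3). By (3), the element $f_*1\in H^0(X,\qp)=\qp$ equals $\deg f$. Hence (4) follows from (2).
\end{proof}

\section{Selmer conditions, local case}\label{s3}
Let $F$ be a finite extension of $\Q_\ell$ with residue field $k$. In this section $X$ is connected, regular, proper and flat over $O_F$, of dimension $d$, with closed fibre $Y$. We put $V^j:=H^j(X_{\ol F},\qp)$ and
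\[ A^m(r):=H^m(X,\qp(r)),\qquad E^m(r):=H^m(X_F,\qp(r)). \]
Then $\gr^iE^m(r)=H^i(F,V^{m-i}(r))$ for $i=0,1,2$. Let $L^m(r)$ and $\cK^m(r)$ be the image and the kernel of the restriction map $\rho:A^m(r)\to E^m(r)$.

By \cite[6.5]{dJ} we can fix an alteration $f:X'\to X$ with $X'$ projective and strictly semistable over the integer ring of a finite extension $F'$. By Shapiro's lemma it makes no difference below whether $X'$ is regarded over $O_F$ or over $O_{F'}$.

\subsection{Duality}
Poincar\'e duality and Tate duality give a perfect pairing
\begin{equation}\label{pair}
E^m(r)\times E^{2d-m}(d-r)\lra E^{2d}(d)\cong\qp,
\end{equation}
under which $\Fil^i$ and $\Fil^{3-i}$ are exact annihilators.

\begin{lem}\label{dual}
The spaces $A^m(r)$ are finite-dimensional. We have $L^m(r)^\perp=L^{2d-m}(d-r)$ and $\cK^m(r)^*\cong\cK^{2d+1-m}(d-r)$.
\end{lem}

\begin{proof}
We claim that the connecting map $\partial:E^{2d}(d)\to H_Y^{2d+1}(X,\qp(d))$ is bijective, and that the product
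\begin{equation}\label{pairY}
A^m(r)\times H_Y^{2d+1-m}(X,\qp(d-r))\lra H^{2d+1}_Y(X,\qp(d))
\end{equation}
is a perfect pairing of finite-dimensional spaces.

Consider first $X'$. The target of \eqref{pairY} is one-dimensional and the pairing is perfect. For $\ell\ne p$ this follows from absolute purity \cite{Fu} and duality on the closed fibre. For $\ell=p$ and $0\leqq r\leqq d$ it is \cite[Theorem 10.1.1]{Sa2}. For the other twists it reduces to \eqref{pair}: by (S1) and (S2) the coefficients are $j_!\mu_{p^t}^{\otimes r}$ for $r<0$ and $Rj_*\mu_{p^t}^{\otimes r}$ for $r>d$, since $R^qj_*=0$ for $q>d$. The group $A^{2d+1}(d)$ is then dual to $H^0_Y(X',\qp)=0$, so $\partial$ is bijective.

By Proposition \ref{trace}, the groups for $X$ are direct summands of those for $X'$, compatibly with $\partial$. The map $f_*$ is bijective on $E^{2d}(d)$, hence on the target of \eqref{pairY}. The two projection formulas now show that \eqref{pairY} is non-degenerate on both sides for $X$. This proves the claim.

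Since $x\cdot\partial e=\pm\partial(\rho(x)\cdot e)$, the map $\rho$ is up to sign the transpose of $\partial:E^{2d-m}(d-r)\to H_Y^{2d+1-m}(X,\qp(d-r))$. The kernel of this $\partial$ is $L^{2d-m}(d-r)$ and its cokernel is $\cK^{2d+1-m}(d-r)$.
\end{proof}

\subsection{Two subspaces attached to the generic fibre}
Suppose $\ell=p$ and $r\geqq0$, and let $N^m(r)$ be the syntomic cohomology of $X_F$ defined in \cite{NN}. We use the following results.
\begin{enumerate}
\item[(N1)] There is a functorial period map $N^m(r)\to E^m(r)$, compatible with products and Chern classes. There is a spectral sequence $H^i_{\rm st}(F,V^j(r))\Rightarrow N^{i+j}(r)$, which maps to the Hochschild--Serre spectral sequence. Here $H^i_{\rm st}$ denotes ${\rm Ext}^i(\qp,-)$ in the category of potentially semistable representations \cite[Theorem A]{NN}.
\item[(N2)] This spectral sequence degenerates if $X_F$ is projective \cite{DN}. It then degenerates in general, as one sees by pulling back to $X'$.
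\item[(N3)] If $X$ is strictly semistable, then $N^m(r)$ is the rational continuous cohomology of $X$ with coefficients in $(\tau_{\leqq r}Rj_*\mu_{p^t}^{\otimes r})_t$, compatibly with the maps to $E^m(r)$.
\end{enumerate}
For (N3), the group $N^m(r)$ is the log syntomic cohomology of $X$ by \cite{NN}. The Fontaine--Messing period map identifies this with the cohomology of the truncated nearby cycles \cite[Theorem 1.1, Proposition 3.12]{CN}. The two period maps agree, because both sheafify in the $h$-topology to the map given by the fundamental exact sequence; see \cite{Ni}.

Recall that $H^0_{\rm st}=H^0$ and $H^1_{\rm st}=H^1_g$. The group $H^2_{\rm st}(F,W)$ is the quotient of $D_{\rm st}(W)$ by the images of the monodromy operator and of $1-p\varphi$. So it is right exact in $W$, and dual to $P(W^*(1))$.

Let $L^m_+(r)\subset E^m(r)$ be the image of $N^m(r)$. We put $L_+^m(r):=0$ if $\ell=p$ and $r<0$, and $L_+^m(r):=E^m(r)$ if $\ell\ne p$. In all cases we define
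\[ L^m_-(r):=L_+^{2d-m}(d-r)^\perp. \]
Both $L_+$ and $L_-$ are stable under multiplication by Chern classes of line bundles. Pull-backs preserve $L_+$, so push-forwards preserve $L_-$.

\begin{lem}\label{pm}
The graded pieces $(\gr^0,\gr^1,\gr^2)$ of $L_+^m(r)$ are
\[ \big(H^0(F,V^m(r)),\ H^1_g(F,V^{m-1}(r)),\ H^2(F,V^{m-2}(r))\big), \]
and those of $L_-^m(r)$ are $\big(0,\,H^1_e(F,V^{m-1}(r)),\,0\big)$.
\end{lem}

\begin{proof}
The second assertion is dual to the first, and the first is trivial for $\ell\ne p$. Let $\ell=p$.

Suppose $r<0$. The Hodge filtration of $V^j$ jumps in $[0,n]$, so by weak admissibility the Frobenius slopes also lie in $[0,n]$. For $W=V^j(r)$ we get $P(W)=P(W^*(1))=0$ and $D_{\rm dR}(W)=D^0_{\rm dR}(W)$. By \eqref{efg}, \eqref{exp} and Tate duality, all three groups are zero.

Suppose $r\geqq0$. By (N1) and (N2) it suffices to show that $H^2_{\rm st}(F,W)\to H^2(F,W)$ is surjective. By Tate duality there is a surjection $W\to\qp(1)^{\oplus h}$ which is bijective on $H^2$. By right exactness we may thus assume $W=\qp(1)$. Then $H^2$ is spanned by the product of an unramified character and the Kummer class of a uniformizer. Both are classes of semistable extensions.
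\end{proof}

\subsection{Comparison results}
\begin{thm}\label{loc}
\begin{enumerate}
\item[\rm(1)] We have $L^m_-(r)\subset L^m(r)\subset L^m_+(r)$ for all $m$ and $r$. The first inclusion is an equality if $m<2r$, and the second if $m>2r$.
\item[\rm(2)] We have $\dim\cK^m(r)=\dim P(W)-\dim H^0(F,W)$, where $W=V^{m-1}(r)$ if $m<2r$, and $W=V^{2d-m}(d-r)$ if $m>2r+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $\ell\ne p$. Then $A^m(r)=H^m(Y,\qp(r))$ by proper base change. This group is zero for $m<2r$, since $H^j(Y_{\ol k},\qp)$ has weights $\leqq j$ \cite[3.3.4]{De2}. Both assertions follow from this and Lemma \ref{dual}. From now on let $\ell=p$.

\medskip
(1) \emph{Semistable case.} Assume $X=X'$. By Lemma \ref{dual} it suffices to prove the assertions on $L_+$. For $r<0$ we have $A^m(r)=0$ by (S1) and proper base change. For $r\geqq0$, the triangle defining $\mathfrak T_t(r)$ in \cite{Sa2} and (N3) give an exact sequence
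\[ A^m(r)\lra N^m(r)\lra\Q\otimes\varprojlim{}_t\,H^{m-r}(Y,\nu^{r-1}_{Y,t}). \]
Here $\nu^{r-1}_{Y,t}$ is the kernel of the first differential of the Gersten complex of logarithmic Hodge--Witt sheaves on $Y$.

Let $Y^{(i)}$ be the disjoint union of the $i$-fold intersections of components of $Y$. The Gersten complex of $Y$ has a Mayer--Vietoris resolution by those of the $Y^{(i)}$, and the latter are resolutions by \cite{GS}. Hence $\nu^{r-1}_{Y,t}$ has a finite filtration with graded pieces $W_t\Omega^{r-i}_{Y^{(i)},\log}$ for $i\geqq1$; see \cite[\S2.2]{Sa1}. By (S4) the rational cohomology of the $i$-th piece lies in degrees $\leqq r-i+1\leqq r$. So $A^m(r)\to N^m(r)$ is surjective for $m>2r$, as required.

\emph{General case.} Proposition \ref{trace} gives $f_*L(X')=L(X)$. The map $f_*$ sends $L_-(X')$ into $L_-(X)$. It does so surjectively by Lemma \ref{pm}, because $f_*$ is split surjective on the representations $V^j$. Hence $L^m_-(r)\subset L^m(r)$, with equality for $m<2r$. The assertions on $L_+$ follow by Lemma \ref{dual}.

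\medskip
(2) By Lemma \ref{dual} we may assume $m<2r$. We may also assume $r\geqq1$, since everything vanishes for $m<0$. Put $X_1:=X\otimes_\Z\mathbb F_p$. We claim that
\begin{equation}\label{sp}
H^j(X_1,\qp(r))=0\qquad(j<2r).
\end{equation}
Proposition \ref{trace} with $\cO'=\cO/p$ reduces this to the case $X=X'$. On $\mathbb F_p$-schemes, $R\Gamma(-,\qp(r))$ satisfies cdh descent \cite[Lemma 4.24]{EM}. It is therefore insensitive to nilpotents and satisfies descent for finite closed coverings. We obtain a spectral sequence
\[ E_1^{i,j}=H^j(Y^{(i+1)},\qp(r))\Longrightarrow H^{i+j}(X_1,\qp(r))\qquad(i\geqq0), \]
and \eqref{sp} follows from (S4).

Apply the Beilinson fibre square \cite[Theorem 6.17]{AMMN} to a finite affine covering of the $p$-adic completion of $X$. Together with (S1) and proper base change, it gives a distinguished triangle
\[ R\Gamma(X,\qp(r))\lra R\Gamma(X_1,\qp(r))\lra R\Gamma(X,L\Omega/L\Omega^{\geqq r})^\wedge_p\otimes\Q . \]
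The exterior powers of the cotangent complex of $X/\Z_p$ are perfect and $X$ is proper. So the last term is $R\Gamma(X_F,\Omega^{<r})$. By \eqref{sp}, the degeneration of the Hodge spectral sequence and the de Rham comparison theorem, we obtain
\[ A^m(r)\cong H^{m-1}(X_F,\Omega^{<r})\cong D_{\rm dR}(W)/D^0_{\rm dR}(W). \]
By (1) and Lemma \ref{pm} we have $L^m(r)\cong H^1_e(F,W)$. The formula follows on counting dimensions in \eqref{exp}.
\end{proof}

\subsection{Vanishing of defects}
The next lemma is the well-known extreme-weight case of the monodromy-weight conjecture. We recall its proof.

\begin{lem}\label{wt}
If $j<2r$ and $r\geqq\min(j,n)$, then $P(V^j(r))=0$.
\end{lem}

\begin{proof}
The assertion concerns only $X_F$. We may enlarge $F$, and we may embed $V^j$ in the $j$-th cohomology of another variety. So assume that $X_F$ is projective. If $j>n$, the hard Lefschetz theorem lets us replace $(j,r)$ by $(2n-j,r+n-j)$. Thus we may assume $j\leqq n$ and $r\geqq j$. By the weak Lefschetz theorem and an alteration, we may further assume that $j=n$ and that $X$ is strictly semistable.

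We use the weight spectral sequence of \cite{RZ} if $\ell\ne p$, and that of \cite{Mo}, \cite{Na} together with \cite{Ts} if $\ell=p$. A non-zero element of $P(V^n(r))$ gives a Frobenius eigenvector of weight $2r$ killed by the monodromy operator. All weights are at most $2n$, so $r=n$, and then $n\geqq1$.

Let $\delta:C^{n-1}\to C^n$ be the last differential of the rational cochain complex of the dual complex of $Y_{\ol k}$. The graded pieces of weights $2n$ and $0$ are scalar extensions of $\Ker({}^t\delta)$ and $\Coker(\delta)$. The $n$-th power of the monodromy operator is induced, up to sign, by the identity of $C^n$. This map $\Ker({}^t\delta)\to\Coker(\delta)$ is injective, because the standard inner product on $C^n$ is positive definite. So no such eigenvector exists.
\end{proof}

\subsection{The central degrees for $r=1$}
\begin{lem}\label{one}
Assume $d\geqq2$, and let $c+1$ be the number of irreducible components of $Y$. Then $\dim\cK^2(1)=\dim\cK^3(1)=c$, and $\gr^0L^2(1)=H^0(F,V^2(1))$.
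\end{lem}

\begin{proof}
Since $X$ is regular, $H^1_Y(X,\mathbb G_m)$ is the group of divisors supported on $Y$, and $H^2_Y(X,\mathbb G_m)=0$. So $H^2_Y(X,\qp(1))$ is the $\qp$-space $\Delta$ with basis the components $Y_i$ of $Y$. By Theorem \ref{loc} and Lemma \ref{wt}, the quotient $E^1(1)/L^1(1)=H^1(F,V^0(1))/H^1_e$ is one-dimensional. Hence $\dim\cK^2(1)=c$.

Let $\chi$ generate $H^1(k,\qp)$. We show that multiplication by $\chi$ is a bijection $\cK^2(1)\to\cK^3(1)$, and that $L^2(1)$ maps onto $H^0(F,V^2(1))$. Both statements pass to direct summands, so we may assume $X=X'$ and $F=F'$.

Let $N^m$ be the rational cohomology of $(\tau_{\leqq1}Rj_*\mu_{p^t})_t$, where now $j$ is the inclusion of $X_F$. If $\ell\ne p$, then $N^m=E^m(1)$. Indeed, for $i\geqq2$ the sheaves $R^ij_*\mu_{p^t}=\Z/p^t(1-i)_{Y^{(i)}}$ contribute nothing, by (S4). If $\ell=p$, then $N^m=N^m(1)$, and $H^2_{\rm st}(F,V^1(1))=0$ by Lemma \ref{wt}. In both cases $N^3\to E^3(1)$ is injective, and $N^2\to H^0(F,V^2(1))$ is surjective. Since $H^1(Y_i,\qp)=\qp\chi$, there is an exact sequence
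\[ A^2(1)\lra N^2\overset\partial\lra\chi\cdot\Delta\lra\cK^3(1)\lra0. \]

Suppose that $\chi\cdot D$ dies in $A^3(1)$, where $D\in\Delta$. Let $\eta$ be an ample class. Multiply by $\eta^{d-2}$ and restrict to $H^{2d-1}(Y_i,\qp(d-1))\cong\qp$. We find that the intersection number $(D\cdot Y_i\cdot\eta^{d-2})$ is zero for every $i$. By Zariski's lemma $D$ is a multiple of $Y$. This proves the bijectivity.

Finally, $\chi\cdot Y=\pm\partial(\chi\cup\pi)$ for a uniformizer $\pi$, and $\chi\cup\pi$ dies in $V^2(1)$. So $A^2(1)$ and $N^2$ have the same image in $V^2(1)$.
\end{proof}

\section{Selmer groups, global case}\label{s4}
We return to the setting of the introduction. By \cite[8.2]{dJ} there is an alteration $f:X'\to X$ with $X'$ regular and projective over $O_K$.

\subsection{Gluing}
Let $S$ be a finite set of finite places, containing those above $p$, such that $X$ and $X'$ are smooth over $U:=B\smallsetminus S$. Put $G^m(r):=H^m(X_U,\qp(r))$. We now write $A^m(r)$, $E^m(r)$, $L^m(r)$, $L^m_\pm(r)$ and $\cK^m(r)$ for the direct sums of the spaces of \S\ref{s3} over the connected components of $X\otimes O_v$, for all $v\in S$. We omit $r$ when it is clear.

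The cohomology of $X$ with support in a closed fibre does not change on passing to $X\otimes O_v$. This follows from excision, (S1) and proper base change, since the henselization and the completion of $K$ at $v$ have the same Galois group. Hence there are long exact sequences
\begin{gather}
\cdots\to E^{m-1}\to H^m(X,\qp(r))\to G^m\oplus A^m\to E^m\to\cdots,\label{mv}\\
\cdots\to A^{m-1}\overset{\partial\rho}\lra G^m_c\overset\gamma\lra H^m(X,\qp(r))\to A^m\to\cdots.\label{cs}
\end{gather}
Here $G_c^m$ is the cohomology of $X_U$ with compact support, which sits in the exact sequence $E^{m-1}\overset\partial\to G_c^m\to G^m\to E^m$. Infinite places contribute nothing with $\qp$-coefficients. We have
\[ \gr^iG^m=H^i(U,V^{m-i}(r))\ \ (0\leqq i\leqq2),\qquad\gr^iG_c^m=H^i_c(U,V^{m-i}(r))\ \ (1\leqq i\leqq3), \]
and the other graded pieces are zero. The map $\partial$ raises the filtration by one and induces the usual connecting maps on graded pieces.

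By Poitou--Tate duality, $H^i_c(U,W)$ is dual to $H^{3-i}(U,W^*(1))$. So for $W$ of weight $w$ we have
\begin{equation}\label{van}
H^0(U,W)=0\ \text{ if }w\ne0,\qquad H^3_c(U,W)=0\ \text{ if }w\ne-2.
\end{equation}
At $v\notin S$ we have $H^1_e=H^1_f$ if $w\ne0$, and $H^1_g=H^1_f$ if $w\ne-2$. Thus each Selmer group in Theorem \ref{A} is the subspace of $H^1(U,W)$ cut out by the conditions at $S$.

\subsection{Proof of Theorem \ref{A}}
(1) By \eqref{mv}, the image of $a$ consists of the classes in $\gr^1G^m$ of those $g\in\Fil^1G^m$ which restrict into $L^m$. The upper bounds for the image therefore follow from Theorem \ref{loc}\,(1) and Lemma \ref{pm}.

Suppose $m\ne2r$. Lift a class in $\Sel(V^{m-1}(r))$ to $g\in\Fil^1G^m$. By the same two results, $g$ restricts into $L^m+\Fil^2E^m$. The map $\Fil^2G^m\to\Fil^2E^m$ is surjective, since $H^3_c(U,V^{m-2}(r))=0$ by \eqref{van}. So we can correct $g$ to make it restrict into $L^m$.

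Suppose $m=2r$. By Proposition \ref{trace} we may replace $X$ by $X'$, and choose an ample class $\eta$. We show that every element of $H^1_e(K,V^j(s))$, for any $j$ and $s$, has a lift in $\Fil^1G^{j+1}(s)$ which restricts into $L_-$. This suffices because $L_-\subset L$. Since $L_-$ is stable under $\eta$, the Lefschetz decomposition reduces us to a class $x$ with values in the primitive part of $V^j(s)$, where $j\leqq n$.

The map $\eta^{n-j+1}:V^{j-1}\to V^{2n-j+1}(n-j+1)$ is bijective. Hence $x$ has a unique lift $g\in\Fil^1G^{j+1}(s)$ with $\eta^{n-j+1}g=0$, and the same uniqueness holds in $E^{j+1}(s)$. By Lemma \ref{pm}, the restriction of $x$ has a lift $l\in L_-$, and $\eta^{n-j+1}l\in L_-\cap\Fil^2=0$. So $g$ restricts to $l$.

\medskip
(2) Put $W_1:=V^{m-1}(r)$, $W_2:=V^{m-2}(r)$ and $W':=W_2^*(1)=V^{2d-m}(d-r)$. As $m\ne2r+1$, \eqref{van} gives $\Fil^3G_c^m=0$ and $H^0(U,W_1)=0$. The first equality means that
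\[ \Fil^2G_c^m=H^2_c(U,W_2)=H^1(U,W')^*. \]
The second gives an exact sequence
\begin{equation}\label{g1}
0\to\gr^0E^{m-1}\overset\partial\lra\gr^1G_c^m\lra\gr^1G^m.
\end{equation}
By \eqref{cs} and \eqref{g1}, the kernel of $\gamma$ on $\Fil^2G_c^m$ is the image of $\gr^1L^{m-1}$. By Theorem \ref{loc}, $\gr^1L^{m-1}$ is $\bigoplus_SH^1_e(K_v,W_2)$ if $m<2r$, and $\bigoplus_SH^1_g(K_v,W_2)$ if $m>2r+1$. In both cases its annihilator in $H^1(U,W')$ is $\Sel(W')$. Therefore $\gamma$ induces an injection
\[ b:\Sel(W')^*\lra H^m(X,\qp(r)). \]
This map does not change when $S$ is enlarged. We have $ab=0$, because $\Fil^2G_c^m$ maps to $\Fil^2G^m$.

We compute $\Ker(a)/\Img(b)$ in two steps. First, \eqref{g1} shows that $\gamma^{-1}(\Ker a)=\Fil^2G_c^m+\partial E^{m-1}$. Since $\Ker\gamma=\partial L^{m-1}$, we get
\[ (\Ker a\cap\Img\gamma)/\Img b\cong\gr^0E^{m-1}/\gr^0L^{m-1}. \]
Second, $\Ker a/(\Ker a\cap\Img\gamma)$ is the image of $\Ker a$ in $A^m$. By \eqref{mv} and the surjectivity of $\Fil^2G^m\to\Fil^2E^m$, this image is $\rho^{-1}(\Fil^2E^m)$. Hence
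\[ \dim\Ker(a)/\Img(b)=\dim\frac{\gr^0E^{m-1}}{\gr^0L^{m-1}}+\dim\gr^2L^m+\dim\cK^m. \]
Now apply Theorem \ref{loc} and Lemma \ref{pm}. If $m<2r$, the contributions of $v\in S$ to the three terms are
\[ \dim H^0(K_v,W_1),\qquad0,\qquad\dim P_v(W_1)-\dim H^0(K_v,W_1). \]
If $m>2r+1$, they are
\[ 0,\qquad\dim H^0(K_v,W'),\qquad\dim P_v(W')-\dim H^0(K_v,W'). \]
The totals are $\ve(m-1,r)$ and $\ve(2d-m,d-r)$, respectively.\qed

\subsection{Proof of Theorem \ref{B}}
Let $s\in\{r,d-r\}$ and $j<2s$. We claim that $\ve(j,s)=0$. Under (i), either $s\geqq n$, or $s\leqq1$ and then $j\leqq s$. So Lemma \ref{wt} applies. Under (ii), the kernel of the monodromy operator on $V^j$ has weights $\leqq j<2s$, which again gives the claim.

By \eqref{efg}, all Selmer groups in Theorem \ref{A} are now equal to the corresponding groups $H^1_f$. The complex \eqref{cx} is exact because its defect is zero.\qed

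\subsection{Proof of Theorem \ref{C}}
Let $\phi^m:G^m\to E^m/L^m$ be the natural map. By \eqref{mv},
\begin{equation}\label{dim}
\dim H^m(X,\qp(r))=\dim\Coker\phi^{m-1}+\dim\Ker\phi^m+\dim\cK^m.
\end{equation}
This number is invariant under $(m,r)\mapsto(2d+1-m,d-r)$. To see this, let $I^m$ and $J^m$ be the image and the kernel of $G^m\to E^m$. Poitou--Tate duality gives $I^m(r)^\perp=I^{2d-m}(d-r)$ and $J^m(r)^*\cong J^{2d+1-m}(d-r)$. The right-hand side of \eqref{dim} is
\[ \dim E^{m-1}/(I^{m-1}+L^{m-1})+\dim(I^m\cap L^m)+\dim J^m+\dim\cK^m. \]
By Lemma \ref{dual}, the substitution exchanges the first two terms and preserves the other two. The formula to be proved has the same symmetry, so we may assume $r\geqq n$.

We claim that $L^m$ has graded pieces $(H^0,H^1_f,0)$ at each $v\in S$, for every $m$. For $m\ne2r$, and for $\gr^1$ in all degrees, this follows from Theorem \ref{loc} and the vanishing of the defects. Let $m=2r$. If $r\geqq d$, then $\gr^0E^m=0$, and $L^m=0$ by Lemma \ref{dual}. If $r=n$, then $\gr^0E^m$ is spanned on each component by the global class $f_*\eta^n$, where $\eta$ is ample on $X'$. Moreover $\gr^2L^m=0$: this is trivial for $d=1$, and follows from Lemmas \ref{one} and \ref{dual} for $d\geqq2$. The claim is proved.

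Every element of $\Ker(\gr^i\phi^m)$ lifts to $\Fil^i\cap\Ker\phi^m$. This is trivial for $i=2$, and it is Theorem \ref{B} for $i=1$. For $i=0$ the group is zero unless $m=2r=2n$, and then it is spanned by $f_*\eta^n$. So $\phi^m$ is strict, and its kernel and cokernel can be computed on graded pieces. For $W=V^j(r)$ we have the Poitou--Tate sequence
\begin{multline*}
0\to H^1_f(K,W)\to H^1(U,W)\to\bigoplus_SH^1(K_v,W)/H^1_f\to H^1_f(K,W^*(1))^*\\
\to H^2(U,W)\to\bigoplus_SH^2(K_v,W)\to H^0(K,W^*(1))^*\to0.
\end{multline*}
It shows that the first two terms on the right of \eqref{dim} add up to $\sum_ih^i_f(V^{m-i}(r))$.

It remains to compute $\dim\cK^m(r)=\dim\cK^{2d+1-m}(d-r)$. By Theorem \ref{loc}\,(2) it is zero unless $m\in\{2r,2r+1\}$. For these $m$ it is zero if $r>d$, since then $2d+1-m<0$. It is zero if $r=d$, since $\cK^0(0)=\cK^1(0)=0$ on a normal scheme. If $r=n>0$, it equals $\sum_vc_v$ by Lemma \ref{one}.\qed

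\section{Relation with two conjectures}\label{s5}
\subsection{Monodromy and weights}
\begin{prop}\label{conv}
Fix $p$. The complex \eqref{cx} is exact for all $K$, $X$, $r$ and $m\neq 2r,2r+1$ if and only if the $p$-adic \'etale cohomology of every smooth projective variety over a number field satisfies the monodromy-weight conjecture at every finite place.
\end{prop}

\begin{proof}
The conjecture passes to direct summands, so it implies the exactness by the proof of Theorem \ref{B}.

Conversely, suppose that it fails for $H^i(Z_{\ol K},\qp)$ at $v$. We enlarge $K$ whenever necessary, and write $q$ for the order of the residue field. The Frobenius-semisimplified Weil--Deligne representation is a sum of Jordan blocks for the monodromy operator $\mathsf N$. The Frobenius eigenvalues are Weil numbers, by alterations and the weight spectral sequence. By assumption the average weight of some block differs from $i$. By self-duality some block, say of length $h$, has average weight greater than $i$.

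The square of the top exterior power of this block is a line killed by $\mathsf N$ in the cohomology of $Z^{2h}$ in degree $j:=2hi$. Its Frobenius eigenvalue $\beta$ has weight $w\geqq j+2$.

After a finite extension of the residue field, every Weil number lies in the group generated by the integral Weil numbers of weight one \cite[\S2]{Mi2}. So for some $e\geqq0$, the number $q^{w+e}/\beta$ is a product of $w+2e$ integral Weil numbers of weight one. By \cite{Ho}, after a further extension, it is a Frobenius eigenvalue on $H^{w+2e}$ of a CM abelian variety $C/K$ with good reduction at $v$.

Put $r:=w+e$. Then $q^r$ is a Frobenius eigenvalue on the kernel of $\mathsf N$ in the cohomology of $Z^{2h}\times C$ in degree $m-1:=j+w+2e\leqq2r-2$. Let $X$ be a regular alteration of a projective model of this variety. Then $\ve(m-1,r)>0$ and $m<2r$, so \eqref{cx} is not exact by Theorem \ref{A}.
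\end{proof}

\subsection{Proof of Corollary \ref{D}}
Clearly (c) implies (a).

Assume (a). Since $a$ is surjective and the spaces are finite-dimensional, \eqref{ex} gives $H^1_f(K,V^j)=0$ for all $j\geqq1$ and all $X$ as in (a). For $j=0$ the same holds by the finiteness of the class number. Now let $Z$, $j$ and $s$ be as in (b). Restriction to a finite extension is injective on $H^1_f$, so we may enlarge $K$ and assume that $Z$ is geometrically connected. By \cite[8.2]{dJ}, after a further extension, a proper model of $Z\times\bP^{-s}$ has an alteration $X$ as in (a). The representation $H^j(Z_{\ol K},\qp(s))$ is a direct summand of $V^{j-2s}$. This proves (b).

Assume (b), and let $X$ and $(i,r)$ be as in (c). Lemma \ref{wt} gives $\ve(i,r)=\ve(i-1,r)=0$. By Theorem \ref{A} and \eqref{efg}, the map $a$ is onto $H^1_f(K,V^i(r))$, and its kernel is dual to $H^1_f(K,V^{2d-1-i}(d-r))$. If $r\geqq d$, this group is zero by (b). Otherwise $r\geqq i$. By the hard Lefschetz theorem, $V^{2d-1-i}(d-r)$ is a direct summand of $H^{i-1}(X'_{\ol K},\qp(i-r))$ for a regular projective alteration $X'$. So (b) applies again.\qed

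\end{document}
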